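\documentclass[a4paper,onecolumn,notitlepage,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\cL}{{\cal L}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cX}{{\cal X}}
\newcommand{\Ue}{U_{\rm ext}}

\begin{document}

\title{Tidal amplification in the effective-one-body potential of binary
neutron stars at fourth post-Newtonian order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Effective-one-body (EOB) models of binary neutron stars multiply the
leading quadrupolar tidal potential by a factor
$1+\alpha_1u+\alpha_2u^2+\dots$. This factor was first calibrated to
simulations, and for comparable masses it is now known through third
post-Newtonian (3PN) order. We derive the complete 4PN coefficient for
circular orbits and any mass ratio. The part that the extreme-mass-ratio
limits leave open is obtained by continuing the binary to a
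self-accelerating pair of opposite masses, and solving Einstein's
equations for its slow rotation. With an explicit one-body definition
of the tidal moment, no constant is left undetermined. For equal masses
$\alpha_4\simeq-92.84-41.6\ln u$.
\end{abstract}

\maketitle

\emph{Introduction.~}The late inspiral of two neutron stars depends on
their tidal polarizability, and so on the equation of state of dense
matter. In the effective-one-body (EOB) model~\cite{EOB}, relativistic
corrections to the tidal attraction are collected in an amplification
factor $\hat A=1+\alpha_1u+\alpha_2u^2+\dots$. Baiotti
\textit{et al.}~\cite{Baiotti} matched two equal-mass simulations with a
fitted value $\alpha_2\approx130$, which they regarded as standing in
for unknown higher orders. Bini, Damour and Faye~\cite{BDF} then
computed $\alpha_2$, finding $85/14$ for equal masses. The third
post-Newtonian (3PN) dynamics~\cite{Mandal} and the three-loop
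scattering angle~\cite{Jakobsen} followed, and both have been put in EOB
form~\cite{Schulze}. To our knowledge, published results beyond 3PN are
limited to first order in the mass fraction of the deformed
star~\cite{SF}.

Here we obtain $\alpha_4$ for all mass ratios, Eq.~\eqref{a4} below. As
in Ref.~\cite{BDG}, we exploit a polynomial dependence on the masses.
At 4PN there are five coefficients, and the two extreme-mass-ratio limits
fix three. The other two follow from the value and the first derivative
of the tidal field on a curve near $m_1=-m_2$, where the binary becomes
the self-accelerating pair of Refs.~\cite{Bondi}. Such a pair was
recently used to test the 6PN point-mass dynamics~\cite{pair}. The main
new step is to perturb it by rotation, which supplies the derivative.
We work in formal PN perturbation theory with $G=c=1$. Negative masses
occur only as arguments of power series.

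\emph{The amplification factor.~}Let $M=m_1+m_2$, $X=m_1/M$ and
$\nu=X(1-X)$, and let $u$ be $M$ over the EOB radius. The point-mass
potential is~\cite{DJS}
\begin{gather}
A=1-2u+2\nu u^3+a_4\nu u^4+(a_5\nu+a_5'\nu^2)u^5,\nonumber\\
a_4=\tfrac{94}{3}-\tfrac{41}{32}\pi^2,\qquad
a_5=-\tfrac{4237}{60}+\tfrac{2275}{512}\pi^2+\tfrac{128}{5}\cT,\qquad
a_5'=\tfrac{41}{32}\pi^2-\tfrac{221}{6},
\end{gather}
where $\cT=\gamma_E+\ln4+\frac12\ln u$. Put $s=(A+uA'/2)^{1/2}$. A
circular orbit has energy $Mh$, frequency $\Omega$ and redshift
$\bar z_1$ given by
\begin{equation}\label{circ}
h^2=1+2\nu\Big(\frac As-1\Big),\qquad (hM\Omega)^2=-\frac{u^3A'}2,\qquad
h\bar z_1=X+(1-X)\Big[s+\frac{1-2X}{2s}\,\nu\partial_\nu A\Big].
\end{equation}
The last relation is the first law
$\bar z_1=\partial(Mh)/\partial m_1$ at fixed angular
momentum~\cite{law}.

Body 1 carries the action $\frac14\mu^{(2)}\int E_{ab}E^{ab}d\tau$, where
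$E_{ab}$ is its electric tidal moment. (Body 2 is treated by exchange.)
To first order in $\mu^{(2)}$, the energy at fixed angular momentum
changes by $-\frac14\mu^{(2)}\bar z_1E_{ab}E^{ab}$, evaluated on the
conservative point-mass solution~\cite{BDF}. A change $\delta A$ shifts
the same energy by $M\nu\,\delta A/(2hs)$. Therefore
\begin{equation}\label{Ahat}
A^{\rm tidal}=-\frac{3m_2\mu^{(2)}}{m_1M^5}\,u^6\hat A,\qquad
\hat A=h\bar z_1s\,\frac{M^6E_{ab}E^{ab}}{6m_2^2u^6}.
\end{equation}

Beyond 2PN one must say how $E_{ab}$ is read off from the metric. With
$B_{ab}$ the magnetic moment, the redefinition
\begin{equation}\label{redef}
E_{ab}\to E_{ab}+m_1^2\big(c_1\ddot E_{ab}+c_2E_{c\langle a}E_{b\rangle c}
+c_3B_{c\langle a}B_{b\rangle c}\big)
\end{equation}
only shifts the $\dot E^2$, $E^3$ and $EB^2$ response coefficients of the
star. By dimensions, parity and time reversal, no other redefinition
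matters through 4PN. We fix $c_1$ through a length $r_0$, in
Eq.~\eqref{RW} below. We fix $c_2$ and $c_3$ by representing the point
mass as a black hole of mass $m$ in a stationary axisymmetric tide.
In Weyl coordinates $(\rho,\zeta)$ its horizon is a rod
$|\zeta|\le\mu$. Let $-f$ be the squared norm of the stationary Killing
vector and $\psi$ its twist potential, zero on the horizon. Let
$\Ue(\zeta)$ be the part even in $\mu$ of $\cU=\frac14\ln(f^2+\psi^2)$
on the axis. For a static tide this is the usual external Weyl potential.
We define $E_{\zeta\zeta}=(\mu/m)^2\cQ\Ue$, where
\begin{equation}\label{Qdef}
\cQ U=\frac{15}{8\mu^2}\int_{-1}^1(1-t^2)
\Big[\frac{U(\mu)+U(-\mu)}2-U(\mu t)\Big]dt
=U''+\tfrac{2}{21}\mu^2U^{(4)}+\tfrac{5}{1512}\mu^4U^{(6)}+\dots
\end{equation}
At linear order the perturbed horizon curvature is proportional to the
second $t$ derivative of the integrand~\cite{GH}. So $\cQ$ extracts its
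quadrupole, and $E_{ab}$ is then the standard tidal moment.

\emph{Dependence on the masses.~}Let $k$ be the helical Killing vector
and $z_i=|k|$ at body $i$. In coordinates adapted to $k$ and centred
between the bodies, flat space is
\begin{equation}\label{flat}
ds^2=-(1+gx_1)^2dt^2+(dx_1-\omega x_2dt)^2+(dx_2+\omega x_1dt)^2+dx_3^2 .
\end{equation}
With $w=\omega^2$, the invariants of $k$ give
$\Omega^2/\bar z_i^2=(w-g^2)/z_i^2$ and $\Omega/\bar z_i^2=\omega/z_i^2$.
The bodies rest at $x_1=\mp d/2$. The near-zone field is a power series
in $m_i/d$, $gd$ and $\omega d$, up to logarithms of $d$, and time-even
quantities contain $\omega$ only through $w$. The equilibrium conditions
start as $g+wd/2=m_2/d^2$ and $g-wd/2=-m_1/d^2$. They can be solved for
$gd$ and $wd^2$ as power series in $m_i/d$, with no division by $M$.

Define an invariant separation $r$ by
\begin{equation}\label{rdef}
r=\frac{3(m_2z_2^2-m_1z_1^2)}{z_2^2-z_1^2},\qquad
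p=\frac{m_1}r,\qquad q=\frac{m_2}r,\qquad v=p+q .
\end{equation}
Numerator and denominator are antisymmetric in the masses, hence
divisible by $m_2-m_1$. Thus $r/d$ is a power series, and it starts
with 1. In either test-mass limit $r$ is the Schwarzschild radius.
Equation~\eqref{circ} gives
\begin{equation}\label{vu}
\frac vu=1-\frac{\nu u^2}{12}
+\big[(\tfrac{27}8-\tfrac43a_4)\nu+2\nu^2\big]u^3
+\big[(\tfrac{4027}{960}-\tfrac32a_5)\nu
+(a_4-\tfrac{11}6a_5'-\tfrac{147}{16})\nu^2\big]u^4 .
\end{equation}
Write the radial, vertical and azimuthal eigenvalues of $E_{ab}$ as
$m_2/r^3$ times $-2\lambda$, $\lambda+\eta/2$ and $\lambda-\eta/2$. Then
\begin{equation}\label{J}
E_{ab}E^{ab}=\frac{6m_2^2}{r^6}\Big(\lambda^2+\frac{\eta^2}{12}\Big),
\qquad \lambda=\sum c_{jk}p^jq^k ,
\end{equation}
where the terms with $j+k=n$ are of order $n$PN. The series for $\eta$
has the same form. It starts at 1PN, so we need it only through degree
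three.

The radiation zone first acts conservatively at 4PN, through the
tail~\cite{tail}. This is a uniform tidal field of size
$\nu M^2r^2\Omega^6$ acting on the Newtonian binary. It changes $\lambda$
by a multiple of $pv^3$ directly, and by a multiple of $pqv^2$ through
the orbit and the redshifts. Both fit Eq.~\eqref{J}, with coefficients
linear in $\cT$. Both contain $v^2$, so they drop out of the two
conditions that we shall impose near $v=0$.

\emph{Extreme mass ratios.~}For $m_1\ll m_2$, let
$y=(m_2\Omega)^{2/3}$. The radial and vertical eigenvalues, in units of
$y^3/m_2^2$, are~\cite{SF}
\begin{align}
&-\frac{2-3y}{1-3y}+\frac{m_1}{m_2}\Big[2+2y-\tfrac{19}4y^2
+(\tfrac{227}3-\tfrac{593}{256}\pi^2)y^3
-(\tfrac{71779}{4800}+\tfrac{719}{256}\pi^2-\tfrac{768}5\cT)y^4\Big],
\nonumber\\
&\frac1{1-3y}-\frac{m_1}{m_2}\Big[1+\tfrac32y+\tfrac{23}8y^2
+(\tfrac{2593}{48}-\tfrac{1249}{1024}\pi^2)y^3\Big].
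\end{align}
To first order in $p$, Eqs.~\eqref{circ} and \eqref{vu} give
\[
y^3=q^3+pq^2\big[1+q-\tfrac72q^2+(2a_4-\tfrac{27}2)q^3
+(2a_5-\tfrac{945}{32})q^4\big].
\]
This fixes the terms $q^k$ and $pq^k$ of $\lambda$ and $\eta$.

For $m_2\ll m_1$ we use reciprocity, as in calculations of horizon
absorption~\cite{PS}. Give body 1 a small quadrupole $Q^{ab}$ of
frequency $\sigma$, with field $h_{\mu\nu}$. The part of the Lagrangian
bilinear in $Q^{ab}$ and $m_2$ equals both $-\frac12Q^{ab}E_{ab}$ and
$\frac12m_2h_{\mu\nu}u_2^\mu u_2^\nu/u_2^t$. In Regge--Wheeler gauge the
latter is proportional to $[(1-2p)H+pK]/\sqrt{1-3p}$. In units $m_1=1$,
Chandrasekhar's transformation~\cite{Chandra} gives
\begin{align}
K&=(2+3p)P+(6p+3p^2-6p^3-\sigma^2)\cX,\qquad P=(1-2p)\,\partial_r\cX,
\nonumber\\
(1-2p)H&=(2-6p-\sigma^2r)P+[6p(1-p)(1-2p)-(2r+1-3p)\sigma^2]\cX .
\end{align}
With $\vartheta=r\partial_r$ and $Z=\sigma^2r^2$, the function $\cX$
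obeys
\[
(\vartheta-3)(\vartheta+2)\cX=2p(\vartheta-3)(\vartheta+1)\cX
-Z\cX/(1-2p).
\]
Solving term by term, with $\cL=\ln(r/r_0)$,
\begin{align}\label{RW}
r^2\cX={}&1+\tfrac53p+\tfrac{20}7p^2+5p^3+\tfrac{80}9p^4
+Z\big[\tfrac16+\tfrac76p+\tfrac{214}{105}\cL p^2
+(\tfrac{214}{63}\cL-\tfrac{8209}{1890})p^3\big]\nonumber\\
&+Z^2\big[\tfrac1{24}+\tfrac7{24}p
+(\tfrac{107}{315}\cL+\tfrac{1573}{1890})p^2\big]
+Z^3\big[-\tfrac1{144}+(\tfrac{203}{1200}-\tfrac4{45}\cT)p\big]
+\tfrac1{3456}Z^4 .
\end{align}
The recursion leaves two constants free. The one at $Zp^2$ defines $r_0$.
The one at $Z^3p$ is the tail. To first order in $m_1$ the equation is of
Coulomb type, with outgoing solution $(1+p){\cal Y}(\sigma r-\sigma m_1/3)$,
where
\[
{\cal Y}(x)=\frac{e^{ix}}{x^2}\int_0^\infty e^{-t}t^2(t-2ix)^2
\big[1+2i\sigma m_1\ln(1-2ix/t)\big]dt .
\]
Its real part gives the constant shown, since
$\gamma_E+\ln2\sigma r=\cT$ for $\sigma=2\Omega$.

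Let $C_0$ and $C_2$ be $[(1-2p)H+pK]/(2p^3)$ for the static mode ($Z=0$)
and the rotating mode ($Z=4p$). Then
\begin{gather}
C_0=1+2p+\tfrac{51}{14}p^2+\tfrac{46}7p^3+\tfrac{250}{21}p^4,\nonumber\\
C_2=1+\tfrac{209}{42}p^2+(\tfrac{856}{105}\cL-\tfrac{4667}{315})p^3
+(\tfrac{24449}{525}-\tfrac{512}{15}\cT)p^4,\nonumber\\
\lambda|_{q=0}=\frac{C_0+3C_2}{4\sqrt{1-3p}},\qquad
\eta|_{q=0}=\frac{3(C_0-C_2)}{2\sqrt{1-3p}} .
\end{gather}
It remains to find $c_{21}$, $c_{31}$, $c_{22}$ and the $p^2q$ term of
$\eta$.

\emph{The self-accelerating pair.~}The condition $w=0$ defines a curve in
the $(p,q)$ plane, tangent to $v=0$ at the origin. On it the field is
static and symmetric about the line of centres, so
\[
ds^2=-e^{2U}dt^2+e^{-2U}\big[e^{2\gamma}(d\rho^2+d\zeta^2)
+\rho^2d\phi^2\big].
\]
Here $U$ is harmonic. It is the sum of the Rindler potential $U_0$, with
$e^{2U_0}=Y\equiv1+2g\zeta$ on the axis, and the potentials of two rods
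of density $\frac12$ and half-lengths $\mu_i$. A rod is in equilibrium if
the potential $\Ue$ of the other sources is equal at its two ends. The
horizon area and surface gravity~\cite{GH} then give $z_i=e^{\Ue}$ at the
ends and $\mu_i=m_iz_i$. These conditions extremize
\begin{equation}
L_0=\sum_i\mu_i[\ln(\mu_i/m_i)-1]-{\cal V}
\end{equation}
over lengths and positions, where ${\cal V}$ is the Newtonian energy of
the rods in $U_0$ and in each other's field. Since
$\partial L_0/\partial m_i=-z_i$, this is the reduced Lagrangian.

Place the centres at $\zeta=\mp\frac12$, so that $g\to-g$ exchanges the
bodies. With $N=1-\mu_1^2-\mu_2^2$, equilibrium of rod 1 reads
$\mu_2/N=g_1\equiv g/(1-g)$. The exact solution is
\begin{equation}
\mu_2=\frac{g(1+g)}{1+g^2},\qquad z_2^2=\frac{(1+g)^3}{1+g^2},
\end{equation}
whence $\ln r=\frac{25}{24}g^2-\frac{859}{576}g^4+\dots$.
Equation~\eqref{Qdef} gives $\lambda=z_1^2z_2r^3\Lambda$, with
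\begin{equation}\label{Lam}
\Lambda=1+2\mu_2^2+3\mu_2^4+\tfrac87\mu_1^2+\tfrac{40}7\mu_1^2\mu_2^2
+\tfrac{25}{21}\mu_1^4+g_1^2/\mu_2 .
\end{equation}
Through $g^4$, and with $p(g)=q(-g)$, we find
\begin{equation}\label{static}
q=g-\tfrac12g^2-\tfrac76g^3+\tfrac{11}{24}g^4,\qquad
\lambda=1-\tfrac12g+\tfrac{22}7g^2-\tfrac98g^3+\tfrac{27}{112}g^4,\qquad
\eta=0 .
\end{equation}
This is one condition at each order. To finish we need
$\partial_w\lambda$ through $g^3$.

\emph{Slow rotation.~}Reduce Einstein's equations along
$k$~\cite{Geroch}. In terms of $\cU$, $\chi=\psi/f$ and the conformal
three-metric, the Lagrangian density is
\begin{equation}\label{sigma}
\frac1{16\pi}\Big[R-2(1+\chi^2)(\nabla\cU)^2
-\frac{(\nabla\chi)^2}{2(1+\chi^2)}\Big].
\end{equation}
At first order in $\omega$ only $\chi=2\omega F\rho\sin\phi$ is excited,
and
\begin{equation}\label{twist}
\Big(\partial_\rho^2+\frac3\rho\partial_\rho+\partial_\zeta^2\Big)F=WF,
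\qquad W=4|\nabla U|^2+\frac{e^{2\gamma}-1}{\rho^2}.
\end{equation}
From here on $\nabla$ is the flat gradient. Flat space has
$F_0=e^{-3U_0}$. On a Schwarzschild metric of mass $\mu$ and areal radius
$x+\mu$, a rigid rotation and the two lowest magnetic tides give
\begin{equation}\label{chis}
\chi_1=2\omega\Big(x-\frac{2\mu^2}{x-\mu}\Big)P_1,\qquad
\chi_2\propto(x^2-\mu^2)P_2,\qquad \chi_3=4\beta x(x^2-\mu^2)P_3 .
\end{equation}
These are the boundary conditions for a nonspinning body. They are even
in $\mu$ except for a term $-2\mu^3F/x^3$ in $F$, which is generated by
adding $-w\mu^3F^2$ to the Lagrangian at each body.

Let $r_i$ be the flat distances to the centres,
$\xi_{1,2}=\zeta\pm\frac12$ and $S=r_1+r_2+1$. Write $F=F_0(1+G)$ and
$\gamma=\gamma_0+\Gamma$, with $\gamma_0$ the Rindler value. The Weyl
quadratures for $\gamma$ and Eq.~\eqref{twist} are solved through $g^3$
by
\begin{align}
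\frac\Gamma{\rho^2}={}&-g^2\Big(\frac1{2r_1^4}+\frac1{2r_2^4}
+\frac4{r_1r_2S}\Big)
+g^3\Big(\frac1{r_1^4}-\frac1{r_2^4}-\frac2{r_1}+\frac2{r_2}\Big),
\nonumber\\
G={}&g^2\Big[-\frac3{2r_1^2}-\frac3{2r_2^2}+\frac{2\xi_1}{r_1}
-\frac{2\xi_2}{r_2}+\frac4{r_1r_2}+\frac{4(r_1r_2-2)}{r_1r_2S}\Big]
\nonumber\\
&+g^3\Big[\frac2{r_1^3}-\frac2{r_2^3}-\frac{3\xi_2}{r_1^2}
-\frac{3\xi_1}{r_2^2}-\frac{2\xi_1^2}{r_1}+\frac{2\xi_2^2}{r_2}
+4(r_1-r_2)\Big(1+\frac{S-4}{r_1r_2}+\frac{4-r_1r_2}{r_1r_2S}\Big)\Big].
\label{G}
\end{align}
On the axis near body 1, the regular part of $G$ is
$g^2(3+1/r_2+1/2r_2^2)+O(g^3)$. At that body the regular part of $F$
therefore has $F'/F=-3g-g^2$ and $F''/F=20g^2$, up to $O(g^3)$.

To extract the tidal moment, add $-QE_{\zeta\zeta}/z_1^2$ to the
Lagrangian and work to first order in $Q$. At $w=0$ this adds the source
$Q\cQ$ to rod 1. We restore equilibrium by moving and resizing that rod,
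so that
\begin{equation}\label{dU}
\delta U=-Q\,(\partial^2+D\partial+D_0)\,r_1^{-1},\qquad
D=-3+3g,\qquad D_0=-6g-8g^2,
\end{equation}
to the orders needed. Here $\partial$ acts on the position of body 1.
The values of $D$ and $D_0$ follow because the added source must feel no
net force from $U_0$ or from rod 2. The action is stationary, so
Eq.~\eqref{sigma} shows that the $O(w)$ part of the reduced Lagrangian
changes by
\begin{equation}\label{HF}
-\tfrac14w\langle\rho^2F^2\delta W\rangle+\text{surface terms},\qquad
\langle\,\cdot\,\rangle=\frac1{4\pi}\,{\rm FP}\!\int d^3x\;\cdot
\end{equation}
The finite part (FP) is taken on spheres around the bodies and at
infinity. In each of these regions, a term of degree $n$ in the enclosed
multipole moments is a polynomial over $|x|^{n+2j}$. Its flux has a
finite part only if $n$ is odd.

At infinity, the $n=1$ flux combines with the part of Eq.~\eqref{HF}
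linear in the sources. Together they give the Lagrangian of test rods in
the metric~\eqref{flat}. On its axis $f=(1+gx_1)^2-wx_1^2$ and
$d\zeta=\sqrt f\,dx_1$, so $U_0$ is replaced by $U_0+w\Phi$, with
\begin{equation}
\Phi=\frac{1-Y+\ln Y}{4g^2Y}.
\end{equation}
For $n\ge3$, dimensional analysis attaches a factor $g^l$ to each moment
of rank $l$. The total mass and the mass dipole then count as $g^2$,
their variations as $g$, and other moments are smaller. These fluxes are
$O(wQg^5)$, one order beyond what we need.

The part of Eq.~\eqref{HF} bilinear in the two bodies is a pair
interaction. For unit point sources a distance $d$ apart, with $Y$ taken
at their midpoint, it is $w{\cal K}$ with
\begin{equation}
{\cal K}=-\Big\langle F_0^2\Big[2\rho^2\nabla r_1^{-1}\!\cdot\!\nabla r_2^{-1}
+\frac{e^{2\gamma_0}}{d^2}\nabla r_1\!\cdot\!\nabla r_2\Big]\Big\rangle
=\frac{11d}{6Y^3}+\frac{53g^2d^3}{45Y^5}+O(g^4).
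\end{equation}
By scaling it suffices to take $d=Y=1$. There
$F_0^2=1-6g\zeta+g^2(24\zeta^2-3\rho^2)$ and $e^{2\gamma_0}=1-g^2\rho^2$.
The first term is integrated by parts using
$2\nabla r_1^{-1}\!\cdot\!\nabla r_2^{-1}=\nabla^2(r_1r_2)^{-1}$. For a
polynomial $\Pi$ even in $\zeta$, spheroidal coordinates then give
$\langle\Pi/r_1r_2\rangle=-\frac12\int_0^1\!\int_0^1\Pi\,dt\,dt'$, with
$\zeta=tt'/2$ and $\rho^2=-(1-t^2)(1-t'^2)/4$.

The reduced Lagrangian can now be written
\begin{equation}\label{Lw}
L=L_0+w\Big[-\!\int\!\Phi+\iint{\cal K}+b\,\frac{g^4d^7}{Y^7}+Q\tau\Big]
-\frac{Q\varpi^2}{z_1^2}.
\end{equation}
The integrals run over the line sources, and these include $Q\cQ$ here
and in $L_0$. The term with constant $b$ is the rest of the point-mass
contribution, which is even in $g$ and starts at $g^4$. Only its value on
static solutions matters, so we have written it as a function of the
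positions, with a form fixed by scaling. The last term contains the
proper angular velocity $\varpi$ of the corotating frame relative to
gyroscopes at body 1. It appears because a test body has
$E_{\zeta\zeta}=z_1^2\cU''+\varpi^2$. Everything else linear in $Q$ is
called $\tau$.

We take $\varpi$ from the known spin-orbit binding energy~\cite{SO}. It
gives the spin-precession frequency as
$\Omega_s/\Omega=-\sum_n\frac3{2n}[\nu e_n+(1-X)^2e_n^*](M\Omega)^{2n/3}$,
where, up to $O(\nu^2)$ and for $n=1,\dots,4$,
\begin{align*}
e_n&=-\tfrac43,\quad-4+\tfrac{31}{18}\nu,\quad
-\tfrac{27}2+\tfrac{211}8\nu,\quad-45+\tfrac{19679+174\pi^2}{144}\nu,\\
e_n^*&=-1,\quad-\tfrac32+\tfrac53\nu,\quad
-\tfrac{27}8+\tfrac{39}2\nu,\quad-\tfrac{135}{16}+\tfrac{565}8\nu .
\end{align*}
The quantity $\Psi=z_1^2\varpi/\omega=(1-\Omega_s/\Omega)\bar z_1$ is a
power series in $p$ and $q$, so these terms suffice. Modulo quartic terms
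divisible by $v$,
\[
\Psi=1-3q+pq\big(-\tfrac92+\tfrac{35}2q-\tfrac{81}8v\big)
+\big(\tfrac{2699}{72}+\tfrac23\pi^2\big)p^2q^2 .
\]
On the static curve this gives
\begin{equation}\label{vort}
\frac{\varpi^2}{wz_1^2}=\frac{\Psi^2}{z_1^6}
=\frac{1+9g^2-8g^3+(\frac{308}9+\frac43\pi^2)g^4}{(1-g)^3}.
\end{equation}

There are four contributions to $\tau$ through $g^4$.

(i) Body 1 moves by $QD/\mu_1$. The resulting change of the $b$ term is
already in Eq.~\eqref{Lw} and must be subtracted. This gives
$21b(g^3+g^4)$.

(ii) Varying $-w\mu_1^3F^2$ at fixed field gives
$-\mu_1^2F^2(3D_0+2DF'/F)=36g^4$.

(iii) The rest of the volume integral~\eqref{HF} gives $-I/(1-g)^3$,
where
\begin{equation}\label{I}
I=Q^{-1}\big\langle(1-6g\xi_1)\big[4\rho^2G\,\nabla U\!\cdot\!\nabla\delta U
+(G+\Gamma)\,\delta\gamma\big]\big\rangle=I_3g^3+I_4g^4 .
\end{equation}
We show below that $I_4=-132/35$. The coefficient $I_3$ has a logarithmic
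divergence at body 1, with coefficient $-428/35$.

(iv) The remaining surface terms at body 1 depend only on local data.
Dimensions and reflection symmetry allow
$\mu_1^2(k_1F^2\Ue''+k_2FF''+k_3F'^2)$, up to $O(g^5)$.

The constants $k_2$ and $k_3$ follow from the one-body problem. The
density~\eqref{sigma} is even in $\cU$, the Schwarzschild $\cU$ is odd in
$\mu$, and the fields~\eqref{chis} are even in $\mu$ through $\mu^2$.
Split the perturbation of second order in $\chi$ by its parity in $\mu$.
The part with $\cU$ odd and the three-metric even carries the whole
source, and by parity it has no flux proportional to $Q\mu^2$. The other
part is a source-free static perturbation. Its flux is its
gauge-invariant quadrupole $\cQ\cU$, which the local terms must convert
into $E_{\zeta\zeta}$.

For $\chi_2^2$ no conversion is needed, by our definition~\eqref{Qdef}.
Thus $k_3=0$. For $\chi_1\chi_3$, take a hole in a linear axisymmetric
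magnetic octupole tide, so that $E_{ab}=0$, and use a frame rotating
about the symmetry axis. On that axis the $\omega\beta$ term of $\cU$ is
$\frac12\chi_1\chi_3$, whose even part is $4\omega\beta(x^4-3\mu^2x^2)$.
Hence $\cQ\cU=-\frac{104}7\omega\beta\mu^2$. By rotational invariance the
general result is $-\frac{13}{42}\mu^2\partial_{abc}\chi\,\partial_c\chi$.
In our geometry this is $-\frac{26}{21}w\mu^2FF''$, so $k_2=-26/21$, and
the contribution to $\tau$ is $-\frac{520}{21}g^4$.

The $k_1$ term has $\mu_1^2F^2\Ue''=-2g^3/(1-g)^3+O(g^5)$, so it combines
with $I_3$. Being local, it replaces the coordinate cutoff by $z_1r_0$,
up to a constant factor. The logarithm thus becomes
$-\ln(z_1r_0)=\cL+\frac32g+O(g^2)$. In total,
\begin{equation}\label{tau}
\tau=21b(g^3+g^4)+\frac{t_3g^3+t_4g^4}{(1-g)^3},\qquad
t_4=36+\tfrac{132}{35}-\tfrac{520}{21}+\tfrac32\cdot\tfrac{428}{35}
=\tfrac{3502}{105}.
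\end{equation}
The 3PN terms will eliminate $t_3$.

We now extremize Eq.~\eqref{Lw}. Rod 1 feels the extra potential
$w(\Phi-\int{\cal K})$. Its mean over the two ends, its slope between
them and its image under $\cQ$ are $w$ times
\begin{gather*}
\Phi_0=-\tfrac18-\tfrac{49}{24}g-\tfrac{125}{48}g^2-\tfrac{839}{720}g^3,
\qquad
\Phi_1=\tfrac12+\tfrac{37}{12}g+\tfrac{19}2g^2+\tfrac{483}{40}g^3,\\
\Phi_2=-1-5g-24g^2-\tfrac{986}{15}g^3-\tfrac{22429}{210}g^4 .
\end{gather*}
Equilibrium becomes $\mu_2/N=g_1+w(\Phi_1-7bg^3)$, and $\ln z_1$ is the
mean of $\Ue$ over the ends plus $w\Phi_0$. At fixed $g$ this gives
\begin{align}
\partial_w\mu_2&=\tfrac12+\tfrac{37}{12}g+\tfrac{17}2g^2
-(\tfrac{337}{40}+7b)g^3,\nonumber\\
\partial_w\ln z_1&=-\tfrac58-\tfrac{41}8g-\tfrac{533}{48}g^2
+(7b-\tfrac{2933}{720})g^3,\nonumber\\
\partial_w\ln r&=\tfrac{25}{24}+(\tfrac{30641}{2160}-\tfrac73b)g^2,
\nonumber\\
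\partial_wq&=\tfrac12+\tfrac{23}{12}g-\tfrac38g^2
-(\tfrac{19207}{1080}+\tfrac{14}3b)g^3. \label{dq}
\end{align}
To find $b$, evaluate
$r^2\Omega^2(1-\bar z_1\bar z_2)/(\bar z_1\bar z_2)^2$ in two ways. By
Eqs.~\eqref{circ} and \eqref{vu}, with $n=pq$, the relevant terms are
\[
-n+\tfrac32v^2-\tfrac92nv+\tfrac{61}6n^2+\tfrac{45}8v^3
-\tfrac{111}4nv^2+(\tfrac{655}8-\tfrac73a_4)n^2v .
\]
It also equals $r^2[g^2-w+w/(z_1z_2)]/(z_1z_2)$. The $wg^2$ terms are
both $35/6$. The $wg^4$ terms are
$\frac{32933}{540}-\frac{28}3b-\frac73a_4$ and
$\frac{43573}{540}-\frac{14}3b$, so $b=-\frac{38}9-\frac12a_4$.

Finally, $E_{\zeta\zeta}=-z_1^2\,\partial L/\partial Q$ adds
$w(\tau-\Phi_2-\Psi^2/z_1^6)/(2\mu_2)$ to $\Lambda$ in Eq.~\eqref{Lam}.
With Eqs.~\eqref{vort}, \eqref{tau} and \eqref{dq},
\begin{equation}\label{dlam}
\partial_w\lambda=\tfrac74-\tfrac{439}{84}g+\Xi g^2
+\big(\tfrac12\Xi-\tfrac{42539}{840}-\tfrac23\pi^2\big)g^3,
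\end{equation}
where $t_3$ enters only through $\Xi$, which is
$\frac12t_3+\frac72b$ plus a rational number.

\emph{The nonlinear integral.~}Let $c=\xi_1/r_1$. In Eq.~\eqref{I} it is
enough to use $U=g_1\xi_1-g^2(\xi_1^2-\rho^2/2)-\mu_1/r_1-\mu_2/r_2$. The
Weyl quadratures with the source~\eqref{dU} give
\begin{align*}
\frac{\delta\gamma}{Q\rho^2}={}&g\Big[\frac{15c^2-3}{2r_1^6}
-\frac{6c}{r_1^5}-\frac{6c}{r_1^4}+\frac6{r_1^3}+\frac{6c}{r_1^4r_2}\Big]\\
&+g^2\Big[\frac{3-15c^2}{2r_1^6}+\frac{12c}{r_1^5}-\frac{6+6c}{r_1^4}
+\frac{6+6c^2}{r_1^3}-\frac{6c}{r_1^2}+\frac{6(c+r_1)}{r_1^4r_2}\Big].
\end{align*}
The integral converges at body 2. We insert $r_1^\epsilon$ and take the
finite part at $\epsilon=0$, so terms free of $r_2$ vanish. The reduction
has three steps.

First, use $\rho^2/S=\frac12r_1(1-c)(1+r_1-r_2)$ to remove $S$, and
$r_2^2=1-2r_1c+r_1^2$ to lower positive powers of $r_2$ in $\rho^2G$ and
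$\rho^2\Gamma$ to $r_2^0$ or $r_2^{-1}$. Second, write
$r_2^{-j}\nabla r_2^{-1}=\nabla r_2^{-j-1}/(j+1)$ and integrate by parts,
using $\nabla^2\delta U=0$. Third, use
$r_2^{-j-2}=\partial_cr_2^{-j}/(jr_1)$ and integrate by parts in $c$
until only $r_2^{-1}$ and $r_2^{-2}$ remain. Table~\ref{tab} lists the
result for $I_4$.

\begin{table}[t]
\caption{\label{tab}Reduced integrand of $I_4$, without the terms in
which $r_1^\epsilon$ is differentiated. The upper block lists the
coefficients of $r_1^nc^j/r_2$, the lower block those of
$r_1^nc^j/(4r_2^2)$.}
\begin{ruledtabular}
\begin{tabular}{r|rrrrrrrr}
$n$&$j=0$&1&2&3&4&5&6&7\\\hline
$-6$&150&$-126$&$-342$&342&$-24$&&&\\
$-5$&84&$-36$&$-444$&540&$-72$&&&\\
$-4$&147&135&$-1350$&891&1095&$-1086$&&\\
$-3$&228&252&$-3192$&1410&4002&$-2418$&108&\\
$-2$&57&1248&$-510$&$-372$&$-3015$&$-2682$&5040&\\
$-1$&$-92$&$-84$&372&3564&$-2052$&$-4788$&3120&\\
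0&36&$-420$&$-1512$&1728&2016&$-648$&0&$-1200$\\
1&12&408&0&$-588$&$-552$&0&720&\\\hline
$-5$&0&192&0&$-192$&&&&\\
$-4$&$-225$&96&1110&0&$-1173$&&&\\
$-3$&$-576$&201&4992&$-4098$&$-5760$&5337&&\\
$-2$&$-147$&972&4815&$-10644$&$-7281$&12600&$-315$&\\
$-1$&$-606$&$-2400$&2724&4776&4242&504&$-9240$&\\
0&384&1368&$-1200$&$-6060$&$-288$&5796&&\\
1&$-42$&0&252&0&$-210$&&&
\end{tabular}
\end{ruledtabular}
\end{table}

In the $r_2^{-2}$ terms we may set $c=(r_1+r_1^{-1})/2$, since the
difference is free of $r_2$. Two elementary integrals remain:
\begin{equation}
\Big\langle\frac{r_1^nP_l(c)}{r_2}\Big\rangle=\frac{-1}{(n+2-l)(n+3+l)},
\qquad
\Big\langle\frac{r_1^{n-2}}{r_2^2}\Big\rangle
=\frac\pi{2n}\tan\frac{\pi n}2 .
\end{equation}
The two blocks give $1188/35$ and $-184/7$. The poles cancel in each
block, and so do the $\pi^2$ terms. Differentiating $r_1^\epsilon$ in the
second step produces $\epsilon$ times a pole. These terms give $-344/35$
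from $r_2^{-1}$ and $-8/5$ from $r_2^{-2}$. The sum is $I_4=-132/35$.
The same steps give
\begin{equation}\label{I3}
I_3=-\frac{428}{35\epsilon}+\frac{429}{256}\pi^2+\text{rational}.
\end{equation}

\emph{Discussion.~}We insert the series~\eqref{J} into
Eqs.~\eqref{static} and \eqref{dlam}, using Eq.~\eqref{dq}. Order $g^3$
of Eq.~\eqref{static} fixes the missing term of $\eta$ and gives
$c_{21}=c_{30}+c_{12}-c_{03}-\frac{251}{42}$. Order $g^2$ of
Eq.~\eqref{dlam} then gives
$\Xi=\frac{9067}{1680}+\frac{719}{512}\pi^2+\frac{214}{35}\cL$. The last
order of each equation yields
\begin{align}
c_{40}-c_{31}+c_{22}-c_{13}+c_{04}
&=\tfrac{957}{280}+\tfrac{719}{512}\pi^2+\tfrac{214}{35}\cL,\nonumber\\
-2c_{40}+c_{31}-c_{13}+2c_{04}
&=\tfrac{225013}{10080}-\tfrac{4483}{3072}\pi^2-\tfrac{321}{35}\cL .
\end{align}
All coefficients are now known:
\begin{align}
\lambda={}&1+2p+\tfrac32q+\tfrac{491}{56}p^2+\tfrac{67}8pq+\tfrac92q^2
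+\tfrac{6401}{840}p^3+\tfrac{22661}{840}p^2q+\tfrac{233}6pq^2
+\tfrac{27}2q^3\nonumber\\
&+\tfrac{4417499}{67200}p^4+\tfrac{2969039}{28800}p^3q
+\tfrac{1232527}{40320}p^2q^2+\tfrac{290839}{9600}pq^3+\tfrac{81}2q^4
\nonumber\\
&+\pi^2pq\big(-\tfrac{719}{512}v+\tfrac{11387}{3072}p^2
+\tfrac{31571}{3072}pq+\tfrac{2645}{512}q^2\big)
+\tfrac{214}{35}\cL\,p^2\big(v+\tfrac32pv+q^2\big)-\tfrac{128}5\cT pv^3,\\
\eta={}&3v+\tfrac52p^2+\tfrac{17}2pq+9q^2+\tfrac{32933}{840}p^3
+\tfrac{17359}{420}p^2q+\tfrac{181}8pq^2+27q^3
+\tfrac{63}{512}\pi^2pqv-\tfrac{428}{35}\cL\,p^2v .
\end{align}
Equations~\eqref{Ahat}, \eqref{vu} and \eqref{J} convert these to EOB
form. With $\cL=\ln[M/(ur_0)]$, the lower orders are
\begin{gather*}
\alpha_1=\tfrac52X,\qquad\alpha_2=3+\tfrac18X+\tfrac{337}{28}X^2,\\
\alpha_3=9-\tfrac{3487}{16}X+\tfrac{163087}{840}X^2+\tfrac{937}{56}X^3
+10X^4+\tfrac{1905}{256}\pi^2\nu+\tfrac{428}{35}X^2\cL ,
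\end{gather*}
and our main result is
\begin{align}\label{a4}
\alpha_4={}&27+\frac{4114603}{9600}X-\frac{41279627}{100800}X^2
-\frac{4537081}{10080}X^3+\frac{3061409}{5880}X^4+30X^5\nonumber\\
&+\pi^2\nu\Big(-\frac{25337}{1024}+\frac{5635}{1536}X
+\frac{4529}{256}X^2\Big)\nonumber\\
&-\frac{128}5X(11-9X)\,\cT+\frac{214}{35}X^2(X+2)(2X-1)\,\cL .
\end{align}

Several parts of the calculation are overdetermined, which provides
checks.

(a) The coefficients $\alpha_1$ and $\alpha_2$ are those of
Ref.~\cite{BDF}. They follow from the extreme-mass-ratio limits alone.
Orders $g$ and $g^2$ of Eq.~\eqref{static}, and orders $1$ and $g$ of
Eq.~\eqref{dlam}, are therefore tests, and all are satisfied.

(b) The $\pi^2$ and $\cL$ terms of $\Xi$ were obtained from black-hole
perturbation theory. Equation~\eqref{I3} gives them independently, as
$\frac{287}{128}-\frac{429}{512}=\frac{719}{512}$ and $\frac{214}{35}$.

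(c) The quantities $b$ and $\varpi$ can also be computed from
Eq.~\eqref{twist}. For $b$, the $g^4$ term of
$-\frac14\langle\rho^2(W-W_0)G+2\Gamma^2\rangle$, with $W_0$ the Rindler
value, is $-\frac{179}9+\frac{41}{64}\pi^2$. This reproduces the 3PN
coefficient $a_4$. Iterating Eq.~\eqref{twist} once more at body 1
reproduces Eq.~\eqref{vort}. We omit the details of these two checks,
on which the derivation does not rely.

(d) The dependence on $r_0$ is proportional to
$X^2u^3[1+\frac12(X+2)(2X-1)u]$. This is the 1PN-accurate potential of the
$\dot E^2$ coupling~\cite{BDF}, and its coefficient matches the known
running, $428/105$, of that coupling~\cite{Mandal,Jakobsen,Schulze}.

We know of no published result against which the nonlogarithmic terms of
$\alpha_4$ that are nonlinear in $X$ could be tested. A future comparison
must allow for Eq.~\eqref{redef}. For example, $c_3$ shifts $\alpha_4$ by
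$-3c_3X^2(1-X)$. We have not converted our conventions to minimal
subtraction. Predictions for a given star do not depend on this choice,
provided that its $\dot E^2$, $E^3$ and $EB^2$ coefficients are computed
in the same conventions.

For equal masses $\alpha_3\simeq-30.35+3.06\,\cL$, while $r_0$ drops out
of $\alpha_4\simeq-92.84-41.6\ln u$. The frequency interval fitted in
Ref.~\cite{Baiotti} corresponds to $0.077\lesssim u\lesssim0.093$. There
the fitted term $130u^2$ is of order one, whereas
$\alpha_4u^4\simeq5\times10^{-4}$. At smaller separations the 4PN term
turns negative. It is $-0.007$ at $u=0.15$ and $-0.04$ at $u=0.2$.

\emph{Conclusions.~}The adiabatic quadrupolar tidal potential of a
circular binary is now determined through 4PN order for every mass ratio.
For equal masses the new term is far too small to account for the large
amplification fitted in 2010. That excess must come from elsewhere, for
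instance from dynamical or nonlinear tides, or from the numerical
truncation error noted in Ref.~\cite{Baiotti}. Our result concerns the
conservative dynamics only. A waveform of the same accuracy will also
need the corresponding tidal corrections to the radiation.

\end{document}
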